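\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{proposi}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defini}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\RM}{\mathbb R}
\newcommand{\ZM}{\mathbb Z}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Vv}{\mathcal V}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Qq}{\mathcal Q}
\newcommand{\sK}{\mathsf K}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sL}{\mathsf L}
\newcommand{\sC}{\mathsf C}
\newcommand{\eps}{\varepsilon}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\DeclareMathOperator{\dad}{dad}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\bd}{bdim}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Fa}{Fa}
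\DeclareMathOperator{\mesh}{mesh}

\title{Bratteli multi-diagrams for general tilings\\ and \'etale equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Julien and Savinien showed that the orbit equivalence relation of a cellular substitution tiling of $\RM^d$ is the border equivalence on a stationary Bratteli multi-diagram, made of $d+1$ linked layers. We give combinatorial axioms for multi-diagrams and determine which relations they describe. An \'etale equivalence relation on a compact, metrizable, totally disconnected space has a multi-diagram with $d+1$ layers if and only if its dynamic asymptotic dimension is at most $d$. It has a stationary one if and only if it is a finite cover of a self-similar relation, and stationarity costs no extra layer.

In particular, every aperiodic tiling space of $\RM^d$ with finite local complexity has a multi-diagram with $d+1$ layers, and none with fewer. No substitution, repetitivity or regularity of the tiles is needed. Moreover, the layers can be built from the faces of supertiles which are piecewise linear balls at every scale.
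\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

This article determines the range of validity of a combinatorial model for equivalence relations, the Bratteli multi-diagram of Julien and Savinien \cite{JS10}.

\subparagraph{Bratteli diagrams}
Two infinite paths in a Bratteli diagram are tail equivalent if they agree from some depth on. The relations obtained in this way are exactly the $AF$-relations \cite{GPS04}. After ordering the edges, one obtains models for all minimal homeomorphisms of the Cantor set \cite{HPS92}. The stationary ordered diagrams correspond to substitutions and stationary odometers \cite{For97,DHS99}.

\subparagraph{Tilings}
An aperiodic tiling space of $\RM^d$ has a canonical transversal $\Xi$, on which translation induces an \'etale equivalence relation $\Rr_\Xi$. Grouping tiles into larger and larger supertiles gives a Bratteli diagram \cite{Kel95}. Its tail equivalence is smaller than $\Rr_\Xi$, because two tiles may be separated by a boundary of supertiles at every scale. A multi-diagram repairs this by adding one layer for the faces of each dimension $j<d$. The following questions were raised in \cite[Section~1.4]{JS10}.
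\begin{itemize}
\item Does the model extend to tiles with fractal boundary, to tilings without a substitution, and to $\ZM^d$-actions?
\item Which equivalence relations can be modelled by multi-diagrams?
\end{itemize}

\subsection{Previous work}

For general repetitive tilings, Bellissard, Julien and Savinien \cite{BJS10} recover $\Rr_\Xi$ from a diagram labelled by translation vectors. The main theorem of \cite{JS10} removes these geometric labels for primitive aperiodic substitutions with finite local complexity, whose tiles are balls meeting along $CW$-subcomplexes. The obstacle to going further, pointed out there, is that the supertiles of general hierarchical constructions (see \cite{BBG06,FS14}) have no evident faces. Giordano, Matui, Putnam and Skau \cite{GMPS10} control the boundaries of supertiles well enough to prove that minimal Cantor $\ZM^d$-systems are orbit equivalent to $AF$-relations. An orbit equivalence, however, does not retain the \'etale topology.

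Dynamic asymptotic dimension is due to Guentner, Willett and Yu \cite{GWY17}. Conley, Jackson, Marks, Seward and Tucker-Drob \cite{CJMST23} computed it for free actions of many groups. Our nested subrelations are a clopen version of those in their proof of hyperfiniteness. Sequences of nerves of covers were used by B\"onicke, Dell'Aiera, Gabe and Willett \cite{BDGW23} to compute groupoid homology. Our notion of self-similarity is modelled on Nekrashevych's contracting self-similar groupoids \cite{Nek22}, and finiteness of the dimension is known for the closely related groupoids of Smale spaces \cite{DS18}. Finally, we borrow from Farrell and Jones \cite{FJ79} and from Priebe and Solomyak \cite{PS01} the idea of redrawing a coarse cell structure inside a fine one.

\subsection{Present work}

A multi-diagram $\Bb$ of dimension $d$ consists of layers $\Bb^0,\dots,\Bb^d$, linked by horizontal and escaping edges, and subject to four axioms (Definition~\ref{def-multi}). Each axiom involves at most three consecutive depths, and there are no geometric labels. As in \cite{JS10}, an infinite path in $\Bb^d$ has a border, which lies in one of the layers. Two paths are equivalent when their borders are tail equivalent. This defines an \'etale relation $\Rr_\Bb$. We prove the following (Theorems~\ref{thm-A}, \ref{thm-B} and~\ref{thm-C}).

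\medskip
\noindent{\bf Theorem A.} {\em For an \'etale equivalence relation $\Rr$ on a compact, metrizable, totally disconnected space, the following are equivalent:
\begin{enumerate}[(i)]
\item $\Rr\cong\Rr_\Bb$ for a multi-diagram $\Bb$ of dimension $d$;
\item the dynamic asymptotic dimension $\dad(\Rr)$ is at most $d$;
\item $\Rr$ has an open $AF$-subrelation which splits each class into at most $d+1$ classes.
\end{enumerate}}

\noindent{\bf Theorem B.} {\em Such a relation $\Rr$ has a stationary multi-diagram if and only if it is a finite cover of a self-similar relation. In this case $\dad(\Rr)$ is finite, and $\Rr$ has a stationary multi-diagram of dimension $\dad(\Rr)$.}

\medskip
\noindent{\bf Theorem C.} {\em For every aperiodic tiling space of $\RM^d$ with finite local complexity, $\Rr_\Xi$ has a multi-diagram of dimension $d$, and none of smaller dimension. The vertices of $\Bb^j$ can be taken to be decorated $j$-faces of nested supertiles, all of whose faces are piecewise linear balls. If the space comes from a primitive self-affine substitution, with tiles of any shape, then $\Rr_\Xi$ also has a stationary multi-diagram of dimension $d$.}

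\medskip
Here $\cong$ means an isomorphism of topological groupoids. For $d=0$, Theorem~A is the usual description of $AF$-relations. Theorem~C removes all the hypotheses of \cite{JS10} except aperiodicity and finite local complexity. Free $\ZM^d$-actions, and more generally free actions of polycyclic groups, are covered by Corollary~\ref{cor-groups}.

The proofs go through hierarchies of cells (Definition~\ref{def-hier}). We show that these are exactly the path spaces of multi-diagrams, and we then construct hierarchies in three ways. The only geometric difficulty is to nest the supertiles while keeping their faces cellular. It is resolved in Proposition~\ref{prop-redraw}: a number of barycentric subdivisions which depends only on $d$ leaves enough room to redraw a much coarser convex complex, whatever its angles.

\subsection{Perspectives}

We do not give a combinatorial criterion for two multi-diagrams to define isomorphic relations. Groupoids with isotropy, such as those of tilings with periods, are outside the scope of the model. On the side of operator algebras, Theorem~A and \cite{GWY17} show that $C^*_r(\Rr_\Bb)$ has nuclear dimension at most $d$. It would be useful to read the $K$-theory of this algebra directly from the diagram.

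\section{Tilings and supertiles}

We first fix the vocabulary of \'etale relations and of tilings. We then construct supertiles with cellular faces.

\subsection{\'Etale equivalence relations}

The letters $X$ and $Y$ denote compact, metrizable, totally disconnected spaces. An equivalence relation $\Rr$ on $X$ is \emph{\'etale} if it carries a second countable, locally compact Hausdorff groupoid topology for which both projections to $X$ are local homeomorphisms. The diagonal $\Delta$ is then clopen in $\Rr$. On compact subsets of $\Rr$ the topology is that of $X\times X$, so it is determined by any cofinal family of compact subsets.

For $K,L\subset\Rr$ we write $KL$ for the composition, and $Kx=\{y:(y,x)\in K\}$. A \emph{gauge} is a compact open symmetric set $K\supset\Delta$, and the finite sets $Kx$ are its \emph{balls}. When $x$ varies in a small open set, the points of $Kx$ move along fixed bisections. A \emph{compact subrelation} is a gauge which is an equivalence relation. An \emph{open $AF$-subrelation} is an increasing union of compact subrelations. We fix an embedding of $X$ in $\RM$. The \emph{selector} of a compact subrelation $S$ is the local homeomorphism $p(x)=\min Sx$.

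If $K$ is a gauge, then $K\setminus\Delta$ is compact. Hence $X$ has a finite clopen partition which separates distinct $K$-related points. Run through its atoms, and keep each point which is not $K$-related to a point already kept. This gives a clopen set $Z$ with $KZ=X$, containing no two distinct $K$-related points. We call $Z$ a \emph{$K$-net}.

\begin{defini}[\cite{GWY17}]
One has $\dad(\Rr)\le d$ if for every gauge $K$ there is an open cover $U_0,\dots,U_d$ of $X$ such that each set $K\cap(U_i\times U_i)$ generates a relatively compact subgroupoid.
\end{defini}

The cover can be shrunk to a clopen partition. The sets $K\cap(U_i\times U_i)$ then generate together a compact subrelation, since its classes have bounded cardinality.

\begin{lemma}\label{lem-mult}
Let $S$ be a compact subrelation and $K$ a gauge. There is a compact subrelation $S'\supset S$ each of whose classes contains a $K$-ball. If $\dad(\Rr)\le d$, one can require in addition that every $K$-ball meets at most $d+1$ classes of $S'$.
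\end{lemma}

\begin{proof}
Let $p$ be the selector of $S$ and let $Z$ be a $KSK$-net. The sets $SKz$, for $z\in Z$, are disjoint. Put $q(x)=z$ on $SKz$, and $q(x)=\min(Z\cap KSKp(x))$ elsewhere. The graph of $q$ is compact and open in $\Rr$, the map $q$ is constant on $S$-classes, and $q^{-1}(z)\supset Kz$ for $z\in Z$. The fibres of $q$ are the classes of a relation as in the first assertion.

For the second, choose a gauge $L\supset(q\times q)(K^2)$, and a clopen partition $U_0,\dots,U_d$ such that the sets $L\cap(U_i\times U_i)$ generate a compact subrelation $S_1$. Let $S'=(q\times q)^{-1}(S_1)$. Two points of a $K$-ball whose images under $q$ lie in the same $U_i$ are $S'$-equivalent.
\end{proof}

\begin{defini}\label{def-ss}
Let $\Qq$ be an \'etale relation on $Y$ and $f:X\to Y$ a surjective local homeomorphism. The relation $f^*\Qq=(f\times f)^{-1}(\Qq)$, with the topology of a subspace of $X\times\Qq\times X$, is called a \emph{finite cover} of $\Qq$.

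The relation $\Qq$ is \emph{self-similar} if there is a surjective, positively expansive local homeomorphism $\sigma:Y\to Y$ such that:
\begin{enumerate}[(S1)]
\item $\sigma^*\Qq=\Qq$ as \'etale relations;
\item there is a gauge $N$ such that, for each compact $K\subset\Qq$, one has $(\sigma\times\sigma)^n(K)\subset N$ for all large $n$.
\end{enumerate}
\end{defini}

\subsection{Tiling spaces}

A \emph{tile} is a labelled compact subset of $\RM^d$, $d\ge1$, which is the closure of its interior. We fix finitely many tiles up to translation, each punctured at an interior point. Let $\Omega$ be a non-empty, closed, translation invariant set of tilings by these tiles. We assume \emph{finite local complexity} (FLC): there are finitely many patches of each diameter, up to translation. We also assume \emph{aperiodicity}: $T+a=T$ implies $a=0$.

The transversal $\Xi$ is the set of $T\in\Omega$ with a puncture at the origin. It is compact and totally disconnected. The relation $\Rr_\Xi$ consists of the pairs $(T,T+a)$ in $\Xi\times\Xi$, with the topology given by the coordinates $(T,a)$. It is \'etale \cite{Kel95}, and the sets $\{|a|\le r\}$ are gauges.

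An object attached to every $T\in\Omega$ is \emph{locally derived} if it commutes with translations and if, for some $\rho$, its value at any point $y$ depends only on the patch of $T$ in $B(y,\rho)$. For a cell complex, the value at $y$ is the set of cells containing $y$. For a map $h$ of $\RM^d$, it is the vector $h(y)-y$. By FLC, a locally derived complex has finitely many configurations of each size, up to translation. When a choice depends on such a configuration, we always make the same choice for its translates. Inverses and composites of locally derived homeomorphisms with bounded displacement are locally derived.

By a \emph{complex} we mean the image, under a piecewise linear (PL) homeomorphism of $\RM^d$, of a locally finite face-to-face decomposition into convex polytopes. Its cells are PL balls, and we also call its $d$-cells tiles. We use the following terms.
\begin{itemize}
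\item A complex is \emph{simple} if its cells are the non-empty intersections of tiles, and such an intersection of $k$ distinct tiles has dimension $d+1-k$.
\item Its \emph{mesh} is the supremum of the diameters of its cells.
\item It has \emph{width} at least $r$ if the tiles meeting any given set of diameter at most $r$ have a common point.
\item It \emph{subdivides} another complex if each of its open cells lies in an open cell of the other, called its \emph{carrier}.
\end{itemize}

\subsection{Convex complexes at a given scale}

Let $\sK$ be a linear triangulation of $\RM^d$, and $\varphi$ a convex function which is affine on its simplices. The pair $(\sK,\varphi)$ is \emph{$\Lambda$-uniform} if:
\begin{itemize}
\item the $d$-simplices have diameter at most $\Lambda$ and volume at least $1/\Lambda$;
\item $\bigl|\varphi(x)-|x|^2/2\bigr|\le\Lambda$ for all $x$;
\item the gradient of $\varphi$ jumps by at least $1/\Lambda$ across each $(d-1)$-simplex.
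\end{itemize}
Translations act on $\sK$ and on $\varphi-|x|^2/2$, and we call the pair locally derived if these two objects are. Rescaling by $r$ replaces it by $(r\sK,r^2\varphi(\cdot/r))$.

We recall the dual power diagram \cite{Aur87}. For a vertex $v$ put $g_v(y)=v\cdot y-\varphi(v)$, and let $I(y)$ be the set of vertices which maximize $g_v(y)$. It is the vertex set of the simplex on which $\varphi(x)-x\cdot y$ is minimal, so its points are within $2\sqrt\Lambda$ of $y$. Identify a simplex $\tau$ with its set of vertices, and put
\[
F_\tau=\{y: I(y)\supset\tau\}.
\]
This is the convex hull of the gradients of $\varphi$ on the $d$-simplices containing $\tau$. It has dimension $d-\dim\tau$ and relative interior $\{y:I(y)=\tau\}$. The $F_\tau$ form a simple convex complex, the \emph{dual} of $(\sK,\varphi)$. If the pair is locally derived, so are its dual and the differences $g_v-g_w$ near the tiles $F_v$ and $F_w$, for adjacent $v,w$.

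\begin{lemma}\label{lem-unif}
Let $(\sK,\varphi)$ be $\Lambda$-uniform. There are $c,\eps,\Lambda'>0$, depending only on $\Lambda$ and $d$, such that:
\begin{enumerate}[(i)]
\item the dual has width at least $c$, and each of its tiles contains a ball of radius $c$;
\item the barycentric subdivision of $\sK$ is $\Lambda'$-uniform for the function
\[
\varphi-\eps\sum_{\{v,w\}}\min(t_v,t_w),
\]
where the sum runs over the edges of $\sK$ and the $t_v$ are the barycentric coordinates.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Any sequence of $\Lambda$-uniform pairs has a subsequence along which the vertices and the values of $\varphi$ converge, with eventually constant combinatorics on each bounded region. The limit is $\Lambda$-uniform. If the width were not bounded below, we could translate a sequence of offending sets so that they shrink to the origin, and pass to such a limit. The vertices whose tiles meet these sets converge to points of $I(0)$ in the limit pair. So they eventually lie in one simplex, a contradiction. Similarly, the gradients which span a tile converge to those which span a $d$-dimensional tile of the limit. This bounds the inradius from below.

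(ii) The function $-\sum\min(t_v,t_w)$ is convex on each $d$-simplex of $\sK$. Its domains of linearity there are the simplices of the subdivision. The jumps of its gradient between these domains are bounded below, and the gradient is bounded above, in terms of $\Lambda$. For small $\eps$, the convex jumps of $\varphi$ across the $(d-1)$-simplices of $\sK$ therefore survive.
\end{proof}

\begin{lemma}\label{lem-delaunay}
There is $\Lambda$, depending only on $d$, such that for every large $r$ some locally derived pair is the rescaling by $r$ of a $\Lambda$-uniform pair.
\end{lemma}

\begin{proof}
Take $r$ as the unit of length. A net for the gauge $\{|a|\le3\}$ gives a locally derived set $Z$ of punctures which is $3$-separated and, for large $r$, $4$-dense. A fine clopen partition of $\Xi$ colours $Z$, with finitely many colours, so that distinct points within distance $22$ have different colours. We move each point by at most $1$, one colour at a time, to reach a uniform general position.

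Consider all $(d+2)$-tuples of distinct points of $Z$ of diameter at most $22$. Each point belongs to at most $M=M(d)$ of them. Let
\[
Q(z_0,\dots,z_{d+1})=\det\bigl(1,z_i,|z_i|^2\bigr)_{0\le i\le d+1}.
\]
This polynomial is non-zero and translation invariant. At each stage, call \emph{value} of a tuple the maximum of $|Q|$ over the allowed positions of its points which have not yet been moved. By compactness, the initial values are at least some $\mu=\mu(d)>0$.

There is $\eta=\eta(d)>0$ such that, for any $M$ non-zero polynomials $q_l$ of degree at most $2$, some point $z$ of the closed unit ball satisfies $|q_l(z)|\ge\eta\max|q_l|$ for all $l$, the maximum being taken over that ball. Indeed $\max_z\min_l|q_l(z)|$ is a positive continuous function of the normalized polynomials.

When a point is to be moved, consider each tuple containing it, and freeze its other unmoved points at positions where the value is attained. This gives one polynomial $q_l$ per tuple. We can thus move the point so that each value is divided by at most $1/\eta$. Points of one colour never share a tuple, so they can be moved simultaneously. In the end $|Q|\ge\eta^{d+2}\mu$ on every tuple.

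The new set is $1$-separated and $5$-dense. No $d+2$ of its points lie on an empty sphere, so its Delaunay complex $\sK$ is a triangulation, with circumradii at most $5$. Let $\varphi$ interpolate $|x|^2/2$ at the vertices. Then $0\le\varphi-|x|^2/2\le 25/2$. Let $\Sigma$ be a $d$-simplex, and $z$ the opposite vertex of an adjacent one. Their tuple satisfies $|Q|=d!\operatorname{vol}(\Sigma)\,P$, where $P>0$ is the power of $z$ with respect to the circumsphere of $\Sigma$. Both factors are bounded above, hence both are bounded below. Finally, the jump of the gradient is $P/2$ divided by the distance from $z$ to the hyperplane of the common face, so it is bounded below too.
\end{proof}

Put $m=\binom{d+1}{2}+1$. Start from a pair given by Lemma~\ref{lem-delaunay}, with triangulation $\sK$, and apply Lemma~\ref{lem-unif}(ii) $m$ times, at the scale $r$. We obtain a locally derived pair whose triangulation is the $m$-th barycentric subdivision $\sK^{(m)}$. Its dual $\sL$ will be called a \emph{standard complex} with \emph{base} $\sK$.

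By Lemma~\ref{lem-unif}(i), there are standard complexes with arbitrarily large width, whose tiles contain arbitrarily large balls. Each vertex of $\sK^{(m)}$ is the barycentre of a simplex of $\sK^{(m-1)}$, and we call the dimension of that simplex its \emph{colour}. Thus the tiles of $\sL$ have colours $0,\dots,d$, and tiles which meet have different colours.

\subsection{Supertiles and their faces}

A \emph{derived subdivision} of a linear triangulation is built like the barycentric one, using an arbitrary point in the relative interior of each simplex. It is simplicially isomorphic to the barycentric subdivision.

\begin{proposi}\label{prop-redraw}
Let $\sL$ be a standard complex with base $\sK$. There is a constant $\beta$ with the following property. For every standard complex $\sL'$ of width at least $2\mesh\sK$, there is a locally derived PL homeomorphism $h$ of $\RM^d$ such that $|h(y)-y|\le\beta$ for all $y$, and $h(\sL)$ subdivides $\sL'$.
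\end{proposi}

\begin{proof}
In this proof the functions $g_i$ and the sets $I(y)$ are those of $\sL'$. Put $D_i=\max_jg_j-g_i\ge0$. For a $d$-simplex $\Sigma$ of $\sK$, let $I_\Sigma=\bigcup_{y\in\Sigma}I(y)$. By the assumption on the width, the union of the $I_\Sigma$ over all $\Sigma$ containing a given point is a simplex. Its elements therefore have different colours, and the corresponding $g_i$ have affinely independent gradients.

\smallskip
\noindent\emph{Step 1: cutting along the walls of $\sL'$.}
Fix two colours $a<b$. If $I_\Sigma$ contains $i$ and $j$ of colours $a$ and $b$, put $f=g_i-g_j$ on $\Sigma$. These definitions agree on intersections, so $f$ is defined on a subcomplex of $\sK$.

Take a derived subdivision in which every simplex where $f$ takes both signs receives its new vertex on $\{f=0\}$. Then $f$ does not take both signs on any new simplex. Indeed, in a chain $\tau_0\subset\dots\subset\tau_l$, the members on which $f$ does not take both signs form an initial segment. Their new vertices all lie in the last of them, and $f$ vanishes at the remaining new vertices.

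Do this successively for the $\binom{d+1}2$ pairs of colours. On each resulting simplex contained in $\Sigma$, the functions $g_i$, $i\in I_\Sigma$, are pairwise comparable. So one of them is maximal throughout, and all the $D_i$ are affine there. Consequently the set $I$ at the barycentre of such a simplex is the intersection of the sets $I$ at its vertices.

Let $\sJ$ be the barycentric subdivision of the triangulation just obtained. It is isomorphic to $\sK^{(m)}$, and the vertices of each of its simplices can be ordered so that
\begin{equation}\label{eq-chain}
I(v_0)\supset I(v_1)\supset\dots\supset I(v_l).
\end{equation}
For a vertex $v$ of $\sJ$, let $\iota(v)$ be the element of $I(v)$ of least colour.

\smallskip
\noindent\emph{Step 2: moving off the walls.}
Let $\eps>0$ be small, and put $\eps_i=\eps^{1+a}$ when $i$ has colour $a$. For each vertex $v$ of $\sJ$, let $u(v)$ be the shortest vector such that
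\[
(\nabla g_i-\nabla g_j)\cdot u(v)=\eps_i-\eps_j\qquad\text{for all } i,j\in\bigcup_{\Sigma\ni v}I_\Sigma .
\]
It exists by affine independence. Extend $u$ affinely over the simplices of $\sJ$. By FLC, for small $\eps$ we have $|u|\le1$, the Lipschitz constant of $u$ is less than $1$, and $I(y+u(y))\subset I_\Sigma$ for $y\in\Sigma$. Thus $\mathrm{id}+u$ is a PL homeomorphism, and for $y\in\Sigma$,
\begin{equation}\label{eq-argmax}
I(y+u(y))\ \text{ is the set of } i\in I_\Sigma \text{ which maximize } \eps_i-D_i(y).
\end{equation}

We claim that, for small $\eps$, every simplex $\tau$ of $\sJ$ has a point $y_\tau$ in its relative interior with
\begin{equation}\label{eq-ytau}
I\bigl(y_\tau+u(y_\tau)\bigr)=\iota(\tau).
\end{equation}
By FLC it is enough to treat one simplex $\tau\subset\Sigma$, as $\eps\to0$. Write $\iota(\tau)=\{i_0,\dots,i_q\}$, in increasing order of colour. Let $b_k$ be the barycentre of the vertices $v$ of $\tau$ with $\iota(v)=i_k$. By \eqref{eq-chain}, the sets $I(b_k)$ decrease with $k$, and $i_k$ is the element of least colour in $I(b_k)$. In particular $D_{i_k}(b_l)>0$ if and only if $l>k$.

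We look for $y_\tau=\sum_lt_lb_l$, with $\sum_l t_l=1$ and
\[
\sum_{l>k}t_l\,D_{i_k}(b_l)=\eps_{i_k}-\eps_{i_q}\qquad(0\le k<q).
\]
This system is triangular. Solving it from $k=q-1$ downwards gives
\[
t_{k+1}\sim\eps_{i_k}/D_{i_k}(b_{k+1}),\qquad t_0\to1.
\]
So all the $t_l$ are positive, and $\eps_i-D_i(y_\tau)=\eps_{i_q}$ for every $i\in\iota(\tau)$.

Let now $i\in I_\Sigma\setminus\iota(\tau)$. If $i\in I(b_q)$, then $\eps_i<\eps_{i_q}$. Otherwise let $l$ be the least index with $i\notin I(b_l)$. If $l=0$, then $\eps_i=o(t_0)$. If $l>0$, then $i$ has larger colour than $i_{l-1}$, and again $\eps_i=o(t_l)$. As $D_i(y_\tau)\ge t_lD_i(b_l)$, we get $\eps_i-D_i(y_\tau)<0$. With \eqref{eq-argmax}, this proves the claim.

\smallskip
\noindent\emph{Step 3: the homeomorphism.}
Identify the simplices of $\sK^{(m)}$ with those of $\sJ$. The barycentric subdivision of $\sL$ has one vertex in each cell $F_\tau$, and one simplex for each chain $\tau_0\subsetneq\dots\subsetneq\tau_l$. The interior of this simplex lies in the open cell of $F_{\tau_0}$. Send the vertex in $F_\tau$ to $y_\tau+u(y_\tau)$, and extend affinely. The resulting map $h$ is a simplicial isomorphism onto a derived subdivision of $\sJ$, followed by $\mathrm{id}+u$. It is therefore a locally derived PL homeomorphism.

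By \eqref{eq-ytau}, the images of the vertices of a chain lie in the convex cell $\{I\supset\iota(\tau_0)\}$ of $\sL'$, and the first lies in its relative interior. Hence $h$ maps the open cell of $F_{\tau_0}$ into that relative interior. So $h(\sL)$ subdivides $\sL'$.

Finally, $y_\tau$ lies in the same simplex of $\sK$ as $\tau\in\sK^{(m)}$, and $F_\tau$ lies within bounded distance of $\tau$. Since $|u|\le1$, the displacement of $h$ is bounded independently of $\sL'$.
\end{proof}

\begin{theo}\label{thm-super}
There are locally derived simple complexes $\sC_1,\sC_2,\dots$ such that $\sC_n$ subdivides $\sC_{n+1}$, the width of $\sC_{n+1}$ is at least $n+\mesh\sC_n$, and every tile of $\sC_1$ has a puncture in its interior.
\end{theo}

\begin{proof}
Let $\sC_1=\sL_1$ be a standard complex whose tiles contain large enough balls. Suppose that standard complexes $\sL_1,\dots,\sL_n$, with constants $\beta_1,\dots,\beta_n$, and homeomorphisms $h_1,\dots,h_{n-1}$ have been chosen. Put
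\[
\sC_n=h_1^{-1}\cdots h_{n-1}^{-1}(\sL_n).
\]
Choose $\sL_{n+1}$ wide enough for Proposition~\ref{prop-redraw} to apply to $\sL_n$, and of width at least $n+\mesh\sC_n+2(\beta_1+\dots+\beta_n)$. The proposition gives $h_n$ such that $h_n(\sL_n)$ subdivides $\sL_{n+1}$. Applying $h_1^{-1}\cdots h_n^{-1}$, we see that $\sC_n$ subdivides $\sC_{n+1}$. This last homeomorphism moves points by at most $\beta_1+\dots+\beta_n$, which gives the bound on the width.
\end{proof}

\section{Multi-diagrams}

\subsection{Definition of a multi-diagram}

Consider finite partially ordered sets $\Vv_n$, $n\ge0$, with strictly increasing functions $\dim:\Vv_n\to\{0,\dots,d\}$. Consider also sets of edges $v\to w$ from $\Vv_n$ to $\Vv_{n+1}$, without multiple edges, such that $\dim v\le\dim w$. For an edge $v\to w$ put
\begin{align*}
\Fa(v,w)&=\{w'\le w:\ v'\to w'\text{ for some }v'\le v\},\\
\St(v,w)&=\{v'\ge v:\ v'\to w'\text{ for some }w'\ge w\}.
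\end{align*}

\begin{defini}\label{def-multi}
These data form a \emph{Bratteli multi-diagram} $\Bb$ of dimension $d$ if the following hold.
\begin{enumerate}[(M1)]
\item If $v\to w$ and $v'\le v$, there is exactly one $w'\le w$ with $v'\to w'$.
\item If $u\to v\to w$ and $u'\in\St(u,v)$, there is exactly one $v'\in\St(v,w)$ with $u'\to v'$.
\item For every edge $v\to w$, the set $\Fa(v,w)$ has a lower bound.
\item Every vertex has an outgoing edge, every set $\St(v,w)$ contains a vertex of dimension $d$, and every vertex of dimension $d$ and positive depth receives an edge from a vertex of dimension $d$.
\end{enumerate}
The \emph{layer} $\Bb^j$ consists of the vertices of dimension $j$ and the edges between them. Edges which increase the dimension are \emph{escaping edges}, and the relations $v'<v$ are \emph{horizontal edges}. The diagram is \emph{stationary} if $\Vv_n$, its order, its dimension function and its outgoing edges do not depend on $n\ge1$.
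\end{defini}

One should think of $\Vv_n$ as the set of decorated faces at scale $n$, and read $v\to w$ as saying that a face of type $v$ lies in the interior of a face of type $w$. Then (M2) is a form of border forcing \cite{Kel95}, and (M3) says that each scale is small compared with the next.

\begin{rem}
The axioms are modelled on the construction of \cite{JS10}, with two adjustments. An escaping edge ends here at the single face which carries its source, where \cite{JS10} uses a pair of vertices. Also, (M3) corresponds to taking a large enough power of the substitution. Our diagram for a substitution tiling is thus not literally theirs, but border equivalence and its topology will be defined in the same way.
\end{rem}

\subsection{Paths and hierarchies}

In an ordered set, we call $b$ a \emph{face} of $c$, and $c$ a \emph{coface} of $b$, when $b\le c$. We write $\dn c$ and $\up c$ for the sets of faces and cofaces of $c$.

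\begin{defini}\label{def-hier}
A \emph{hierarchy} of dimension $d$ is a sequence of compact, metrizable, totally disconnected, partially ordered spaces $P_n$, $n\ge0$, whose points are called \emph{cells}. It is equipped with continuous strictly increasing functions $\dim:P_n\to\{0,\dots,d\}$ and with maps $\pi:P_n\to P_{n+1}$, such that:
\begin{enumerate}[(H1)]
\item the graph of $\le$ is closed in $P_n\times P_n$, and both its projections are local homeomorphisms;
\item $\pi$ is an order-preserving local homeomorphism, and $\dim\pi c\ge\dim c$;
\item for every cell $c$, the set $\pi(\dn c)$ has a lower bound;
\item every cell is a face of a $d$-cell, and $\pi$ maps the $d$-cells of $P_n$ onto those of $P_{n+1}$.
\end{enumerate}
Its \emph{base} is the space $X$ of $d$-cells of $P_0$.
\end{defini}

A \emph{generalized path} from depth $n$ in a multi-diagram is an infinite sequence $x=(x_n\to x_{n+1}\to\cdots)$ with $x_n\in\Vv_n$. Give the set $P_n$ of these paths the product topology and the coordinatewise order. Put $\dim x=\dim x_n$, and let $\pi$ erase the first vertex.

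\begin{lemma}\label{lem-paths}
The generalized paths of a multi-diagram form a hierarchy. Its base is the space of infinite paths of $\Bb^d$ from depth $0$.
\end{lemma}

\begin{proof}
By (M1), a path $x\in P_n$ has exactly one face starting at each vertex $v\le x_n$. In particular $\dim$ is strictly increasing. If $y\ge x$, then $y_k\in\St(x_k,x_{k+1})$ for all $k$. So by (M2), $x$ has exactly one coface starting at each vertex of $\St(x_n,x_{n+1})$. These faces and cofaces depend continuously on $x$, which gives (H1). Condition (H2) is clear, and (H4) follows from (M4).

For (H3), let $w$ be a lower bound of $\Fa(x_n,x_{n+1})$, and let $z$ be the face of $\pi x$ starting at $w$. If $y\le x$, then $w\le y_{n+1}$, so $\pi y$ has a face starting at $w$. It is also a face of $\pi x$, hence it equals $z$.
\end{proof}

\subsection{Coding a hierarchy}

We now prove the converse. A \emph{typing} of a hierarchy is a sequence of locally constant surjections $\theta:P_n\to\Vv_n$ onto finite sets, such that:
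\begin{enumerate}[(T1)]
\item $\theta(c)$ determines $\dim c$ and the set $\theta(\dn c)$;
\item if $c\ne c'$, and $\pi c$ and $\pi c'$ have a common face or a common coface, then $\theta(c)\ne\theta(c')$;
\item for $C\in P_{n+1}$, the type $\theta(C)$ determines the set $\{(\theta(c),\theta(\up c)):\pi c=C\}$;
\item a cell $c$ is determined by its \emph{itinerary} $(\theta(\pi^kc))_{k\ge0}$.
\end{enumerate}

\begin{lemma}\label{lem-typing}
Given a typing, put $v'\le v$ if a cell of type $v$ has a face of type $v'$, and $v\to w$ if some cell $c$ has $\theta(c)=v$ and $\theta(\pi c)=w$. This defines a multi-diagram, and the itinerary is an isomorphism onto its hierarchy of generalized paths.
\end{lemma}

\begin{proof}
By (T1), $\le$ is a partial order for which $\dim$ is strictly increasing. By (T3), if $v\to w$, then every cell of type $w$ has a preimage of type $v$. So every finite path is the beginning of an itinerary.

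Let $c$ realize the edge $v\to w$, and let $v'\le v$. Take $c'\le c$ of type $v'$. Then $w'=\theta(\pi c')$ is as required in (M1). If $w''\le w$ and $v'\to w''$, then $\pi c$ has a face of type $w''$, and this face has a preimage $c''$ of type $v'$. By (T2), $c''=c'$, so $w''=w'$. This proves (M1). It also shows that $\Fa(v,w)=\theta(\pi(\dn c))$, which gives (M3).

Next we show that
\begin{equation}\label{eq-star}
\St(v,w)=\theta(\up c).
\end{equation}
The inclusion $\supset$ is clear. Conversely, let $c'$ realize an edge $v'\to w'$ with $v'\ge v$ and $w'\ge w$. It has a face $c_1$ of type $v$, and $\theta(\pi c_1)=w$ by (M1). By (T3), $\pi c$ has a preimage of type $v$ whose cofaces have the same types as those of $c_1$. By (T2) this preimage is $c$. Hence $v'\in\theta(\up c)$.

Now let $c$ realize $u\to v\to w$, and let $u'=\theta(c')$ with $c'\ge c$. By \eqref{eq-star}, $\theta(\pi c')$ is a successor of $u'$ in $\St(v,w)$. Any such successor is the type of a coface of $\pi c$, and this coface has a preimage of type $u'$. By (T2) the preimage is $c'$. This proves (M2), and (M4) follows from (H4) and \eqref{eq-star}.

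The itinerary is continuous, injective by (T4), and onto by compactness. It preserves the order and the dimension, and commutes with $\pi$. Suppose that the itinerary of $c'$ is a face of that of $c$. Then $c$ has a face $c''$ of type $\theta(c')$. By (M1), $c'$ and $c''$ have the same itinerary, so $c'=c''\le c$.
\end{proof}

\begin{proposi}\label{prop-coding}
Every hierarchy has a typing, which can be chosen finer than any given clopen partitions of the $P_n$.
\end{proposi}

\begin{proof}
We define $\theta$ on $P_n$ by induction on $n$. The space of pairs $(c,C)$ with $\pi c\le C$ is compact, and maps to $P_{n+1}$ by a local homeomorphism. So in its fibre product with itself over $P_{n+1}$, the condition $c\ne c'$ is closed. The same holds for $\pi c\ge C$. Thus the pairs in (T2) form a compact set disjoint from the diagonal, and (T2) holds for every fine enough partition of $P_n$.

Once $\theta$ is given on $P_{n-1}$, the set in (T3) is a locally constant function of $C\in P_n$, by (H1) and (H2). So (T3) also holds for every fine enough partition.

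For $l\le n$, the map $\pi^{n-l}$ is injective, by (T2), on each compact set of cells of $P_l$ whose first $n-l$ types are prescribed. We may therefore ask that prescribing the first $n-l+1$ types confines a cell of $P_l$ to a set of diameter at most $1/(n+1)$. This gives (T4).

Finally, refine $\theta$ by induction on the dimension, adding to the type of $c$ its dimension and the set of the new types of its proper faces. The result is locally constant by (H1), and satisfies (T1).
\end{proof}

\begin{proposi}\label{prop-statcoding}
Suppose that for $n\ge1$ all the $P_n$ are the same space $P$, with the same order and dimension, and all the maps are the same positively expansive map $\pi:P\to P$. Then, after replacing $\pi:P\to P$ by a power, the hierarchy is that of a stationary multi-diagram.
\end{proposi}

\begin{proof}
Choose a clopen partition of $P$, finer than an expansivity constant, such that $\dim$ is constant on each atom and distinct cells comparable with a common cell lie in different atoms. Write $c\equiv_kc'$ if $\pi^ic$ and $\pi^ic'$ lie in the same atom for $0\le i\le k$. The diameters of the $\equiv_k$-classes tend to $0$. We claim that there is $\kappa\ge1$ such that:
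\begin{enumerate}[(a)]
\item if $k\ge\kappa$ and $\pi c\equiv_kC'$, then $C'=\pi c'$ for some $c'\equiv_{k+1}c$;
\item if $c\equiv_{k+\kappa}c'$ and $b$ is a face (or coface) of $c$, then $c'$ has a face (or coface) $b'\equiv_kb$.
\end{enumerate}
Assertion (a) holds for large $\kappa$, because the image of each atom is clopen. For (b), use (H1) to choose $\kappa$ such that $c\equiv_\kappa c'$ provides $b'\equiv_1b$, and argue by induction on $k$. The induction hypothesis gives a face (or coface) $b''\equiv_{k-1}\pi b$ of $\pi c'$. It lies in the same atom as $\pi b'$, so $b''=\pi b'$, and $b'\equiv_kb$.

Put $L=(d+1)\kappa$. For $k\ge L$ define, by induction on the dimension,
\[
\theta(c)=\bigl(\text{the $\equiv_k$-class of $c$},\ \{\theta(b):b<c\}\bigr).
\]
Then (T1) holds, and (T4) holds for $\pi^L$. By (b), $\theta(c)$ is determined by the $\equiv_{k+d\kappa}$-class of $c$, and $\theta(\up c)$ by its $\equiv_{k+L}$-class. By (a), the $\equiv_k$-class of $C$ determines the set of $\equiv_{k+L}$-classes of its preimages under $\pi^L$. This gives (T3) for $\pi^L$, and (T2) for $\pi^L$ holds when $k$ is large.

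It remains to treat depth $0$. Choose types on $P_0$ satisfying (T1) and (T2), and then take $k$ so large that (T3) holds between $P_0$ and $P_1$. Condition (T4) on $P_0$ follows from (T2), and from (T4) on $P_1$. Lemma~\ref{lem-typing} now gives a stationary diagram.
\end{proof}

\subsection{Border of a path}

Consider a hierarchy. Two cells, possibly of different depths, are \emph{linked} if their images in some $P_n$ have a common face. Let $W_n$ be the set of pairs of cells of depth at most $n$ whose images in $P_n$ have a common face. It is compact for the product topology, and $W_n\subset W_{n+1}$.

If $a$ and $b$ are faces of one cell, then $\pi a$ and $\pi b$ have a common face by (H3). Therefore
\begin{equation}\label{eq-trans}
W_nW_n\subset W_{n+1},
\end{equation}
and being linked is an equivalence relation. By induction, any finitely many linked cells have images with a common face at some depth.

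\begin{defini}
Let $x$ be an infinite path of $\Bb^d$ from depth $0$. Its \emph{$j$-th border} $\mathrm b^j(x)$ is the set of infinite paths $z$ of $\Bb^j$, starting at any depth $n$, such that $z\le\pi^nx$. Its \emph{border dimension} $\bd(x)$ is the least $j$ for which $\mathrm b^j(x)\neq\emptyset$. Two such paths are \emph{border equivalent}, written $x\sim y$, if they have the same border dimension $j$, and a path of $\mathrm b^j(x)$ is tail equivalent to a path of $\mathrm b^j(y)$.
\end{defini}

\begin{lemma}\label{lem-border}
If $\bd(x)=j$, all paths of $\mathrm b^j(x)$ are tail equivalent. Moreover, $x\sim y$ if and only if $x$ and $y$ are linked.
\end{lemma}

\begin{proof}
Let $z\in\mathrm b^j(x)$, and let $c$ be a generalized path linked with $x$. Some tails of $z$ and $c$ have a common face $z'$. The dimensions along $z'$ are non-decreasing and at most $j$, so a tail of $z'$ belongs to $\mathrm b^{j'}(x)$ for some $j'\le j$. By minimality $j'=j$, and then $z'$ eventually coincides with $z$. Thus a tail of $z$ is a face of a tail of $c$.

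Taking $c\in\mathrm b^j(x)$ proves the first assertion. Taking $c=y$ linked with $x$, we find a tail of $z$ in $\mathrm b^j(y)$. So $\bd(y)\le\bd(x)$, equality holds by symmetry, and $x\sim y$. The converse is immediate.
\end{proof}

\section{The equivalence relation of a multi-diagram}

\subsection{Topology and dimension}

We give the linking relation on $\bigsqcup_nP_n$ the inductive limit topology of the sets $W_n$. Its restriction to the base $X$ is the \emph{relation of the hierarchy}. It does not change if some of the $P_n$, $n\ge1$, are omitted. For a multi-diagram it is the border equivalence, and we denote it by $\Rr_\Bb$.

\begin{proposi}\label{prop-etale}
The linking relation is \'etale. The sets $W_n$ and the graphs of $\le$ and $\pi$ are compact and open in it.
\end{proposi}

\begin{proof}
Write $\bar x$ for the image in $P_n$ of a cell $x$ of depth at most $n$. Let $Z_n$ be the compact space of triples $(x,z,y)$ with $z\in P_n$, $z\le\bar x$ and $z\le\bar y$. By (H1) and (H2), its projections to $x$ and to $y$ are local homeomorphisms. Its image $W_n$ is therefore a finite union of graphs of homeomorphisms between compact open sets. We show that two such homeomorphisms which agree at $x_0$ agree near $x_0$.

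Applying $\pi$ to the middle terms, we may assume that both come from the same $Z_n$. Let $(x,z_1(x),y_1(x))$ and $(x,z_2(x),y_2(x))$ be continuous in $x$, with $y_1(x_0)=y_2(x_0)$. By (H3), $\pi z_1(x_0)$ and $\pi z_2(x_0)$ have a common face $w$. By (H1), it extends to continuous families of faces $w_i(x)\le\pi z_i(x)$ near $x_0$. Both are families of faces of $\pi\bar x$, and they agree at $x_0$, so they agree near $x_0$. Then $\pi\bar y_1(x)$ and $\pi\bar y_2(x)$ are continuous families of cofaces of $w_1(x)$, which agree at $x_0$ and hence near $x_0$. As $\pi$ is locally injective, $y_1=y_2$ near $x_0$.

It follows that each of these graphs is open in $W_l$ for all $l\ge n$. So the map from $Z_n$ to the linking relation is open, $W_n$ is open, and the two projections are local homeomorphisms. The composition is continuous by \eqref{eq-trans}. Finally, the graphs of $\le$ and $\pi$ on $P_n$ are images of compact open subsets of $Z_n$ and $Z_{n+1}$.
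\end{proof}

In particular $\Rr_\Bb$ is \'etale, and its convergent sequences are as in \cite{JS10}. Namely, $(x_k,y_k)$ converges to $(x,y)$ if and only if both coordinates converge, and there is one depth at which the tails of $x_k$ and $y_k$ have a common face for all large $k$.

\begin{proposi}\label{prop-dad}
The relation $\Rr$ of a hierarchy of dimension $d$ satisfies $\dad(\Rr)\le d$.
\end{proposi}

\begin{proof}
Fix a gauge $K$. Call \emph{section} a map $c:X\to P_n$ such that $x\mapsto(c(x),x)$ is a continuous map into the linking relation. If $c$ is a section, so is $\pi c$. We construct sections $c_0,\dots,c_{d+1}$ such that, after pushing them to a common depth,
\begin{equation}\label{eq-sections}
c_{i+1}(x)\le c_i(y)\qquad\text{for all } y\in Kx.
\end{equation}
Let $c_0$ be the inclusion, and suppose that $c_i$ is given. For each $x$, the finitely many cells $c_i(y)$, $y\in Kx$, are linked, so their images at some depth have a common face. Extend this face to a section on a neighbourhood of $x$. The inequalities persist near $x$, because the graph of $\le$ is open and the points of $Kx$ move along bisections. We obtain $c_{i+1}$ by patching over a finite clopen partition of $X$, at a common depth.

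At the final common depth, $c_0(x)\ge c_1(x)\ge\dots\ge c_{d+1}(x)$. There are only $d+1$ possible dimensions, so the open sets
\[
U_i=\{x:c_i(x)=c_{i+1}(x)\},\qquad 0\le i\le d,
\]
cover $X$. If $x,y\in U_i$ are $K$-related, \eqref{eq-sections} gives $c_i(x)\le c_i(y)\le c_i(x)$. So $K\cap(U_i\times U_i)$ is contained in the equivalence relation $\{(x,y):c_i(x)=c_i(y)\}$. This relation is compact, being the composition of the graph of $c_i$ with its inverse.
\end{proof}

\subsection{Relations which have a multi-diagram}

Let $\Rr$ be an \'etale relation on $X$. Let $S$ be a compact subrelation with selector $p$, and $K$ a gauge whose balls each meet at most $d+1$ classes of $S$. The \emph{nerve} $P(S,K)$ is the set of non-empty subsets $c\subset p(X)$ which are contained in $SKx$ for some $x$. In other words, a cell is a set of $S$-classes which all meet one $K$-ball. We put
\[
c'\le c\iff c'\supset c,\qquad \dim c=d+1-|c|.
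\]
The $d$-cells are the singletons, and two of them have a common face exactly when their points are $SK^2S$-related.

List the points of each cell in increasing order, and give the cells with $k$ points the topology of $X^k$. Since $SK$ and $SK^2S$ are compact and open in $\Rr$, this space is compact, and a neighbourhood of a cell is obtained by moving all its points along bisections. So each coordinate is a local homeomorphism to $X$, and (H1) holds.

Suppose that $\psi:X\to X$ is a local homeomorphism, that $\psi\times\psi$ maps $\Rr$ continuously to $\Rr$, and that $c\mapsto\psi(c)$ sends one nerve into another. Coincidences between the images of the points of $c$ are locally constant, because $\Delta$ is clopen. Hence this map satisfies (H2).

\begin{theo}\label{thm-A}
For an \'etale relation $\Rr$ on $X$ and $d\ge0$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\Rr\cong\Rr_\Bb$ for a multi-diagram $\Bb$ of dimension $d$;
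\item $\dad(\Rr)\le d$;
\item there is an open $AF$-subrelation $S\subset\Rr$ such that every $\Rr$-class is a union of at most $d+1$ classes of $S$.
\end{enumerate}
Given $S$ as in (iii), one can choose $\Bb$ so that $S$ is the tail equivalence of $\Bb^d$, and the class of each $x$ consists of exactly $d+1-\bd(x)$ tail classes.
\end{theo}

\begin{proof}
That (i) implies (ii) follows from Lemma~\ref{lem-paths} and Proposition~\ref{prop-dad}.

Assume (ii), and exhaust $\Rr$ by increasing gauges $K_n$. Lemma~\ref{lem-mult} gives increasing compact subrelations $S_n$ such that each $K_n$-ball meets at most $d+1$ classes of $S_n$. Any $d+2$ equivalent points lie in a $K_n$-ball for some $n$, so two of them are $S_n$-equivalent. Thus $S=\bigcup_nS_n$ satisfies (iii).

Assume (iii), and write $S$ as an increasing union of compact subrelations. Given a gauge $K$ and a point $x$, the ball $Kx$ meets at most $d+1$ classes of one of these subrelations. This condition is open in $x$, so by compactness one subrelation works for all $x$. We can therefore choose gauges $K_n$ exhausting $\Rr$, and increasing compact subrelations $S_n$ with union $S$, such that
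\[
K_0=S_0=\Delta,\qquad K_{n+1}\supset S_nK_n^2S_n,
\]
and each $K_n$-ball meets at most $d+1$ classes of $S_n$.

Put $P_n=P(S_n,K_n)$, so that $P_0=X$, and $\pi c=p_{n+1}(c)$, where $p_{n+1}$ is the selector of $S_{n+1}$. If $y\in c$, every point of every face of $c$ lies in $S_nK_n^2S_ny\subset K_{n+1}y$. The images of all these points form a cell of $P_{n+1}$. This shows that $\pi$ is well defined and satisfies (H3). Condition (H4) is clear, so we have a hierarchy. Its sets $W_n\cap(X\times X)$ are the sets $S_nK_n^2S_n$, which are cofinal among the compact subsets of $\Rr$. Hence its relation is $\Rr$, with the same topology. Proposition~\ref{prop-coding} and Lemma~\ref{lem-typing} give (i).

Two points have tail equivalent itineraries exactly when they are $S$-equivalent. Suppose that the $\Rr$-class of $x$ consists of $k$ classes of $S$. Every face of $\pi^nx$ eventually has at most $k$ points. For large $n$, some face contains one point from each of the $k$ classes, and it keeps $k$ points forever. So $\bd(x)=d+1-k$.
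\end{proof}

\subsection{Stationary multi-diagrams}

\begin{theo}\label{thm-B}
An \'etale relation $\Rr$ on $X$ has a stationary multi-diagram if and only if it is a finite cover of a self-similar relation. In this case $\dad(\Rr)<\infty$, and $\Rr$ has a stationary multi-diagram of dimension $\dad(\Rr)$.
\end{theo}

\begin{proof}
Let $\Bb$ be stationary. Let $Y$ be the space of infinite paths of $\Bb^d$ from depth $1$, with the linking relation $\Qq$. Erasing the first vertex defines surjective local homeomorphisms $f:X\to Y$ and $\sigma:Y\to Y$, and $\sigma$ is positively expansive. By the definition of the sets $W_n$, we have $\Rr_\Bb=f^*\Qq$ and $\Qq=\sigma^*\Qq$. The map $\sigma\times\sigma$ sends $W_{n+1}\cap(Y\times Y)$ into $W_n$ for $n\ge1$. So (S2) holds with $N=W_1\cap(Y\times Y)$.

Conversely, let $\Rr=f^*\Qq$, with $\Qq$, $\sigma$ and $N$ as in Definition~\ref{def-ss}. We use the same letter for a map and for its action on pairs. Suppose that $S$ is a compact subrelation of $\Qq$ such that
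\begin{equation}\label{eq-S}
\text{each $S$-class contains an $N$-ball, and each $N$-ball meets at most $d+1$ classes.}
\end{equation}
We construct a stationary multi-diagram of dimension $d$ for $\Rr$. Let $p$ be the selector of $S$. Choose $M\ge1$ with
\begin{equation}\label{eq-M}
\sigma^M(SN^3S)\subset N,
\end{equation}
and put $\psi=p\,\sigma^M$. By induction on $n$, using \eqref{eq-M},
\begin{equation}\label{eq-shadow}
(\sigma^{Mn}y,\psi^ny)\in NS\qquad\text{for all } y\in Y,\ n\ge0.
\end{equation}

\smallskip
\noindent\emph{The hierarchy.}
Let $P=P(S,N)$ and $\pi c=\psi(c)$. If $y\in c$, all points of all faces of $c$ lie in $SN^2Sy$, so $\sigma^M$ maps them into one $N$-ball. Hence $\pi$ maps $P$ to $P$ and satisfies (H3). Any $S$-class contains a ball $Nz$, and $z=\sigma^My$ for some $y$. By \eqref{eq-M}, $\sigma^Mp(y)\in Nz$. So $\pi$ is onto on $d$-cells.

Take $P_n=P$ for $n\ge1$. Take $P_0=X$, with the trivial order and dimension $d$, and map it to $P_1$ by $x\mapsto\{\psi f(x)\}$. This is a hierarchy. For $n\ge1$,
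\[
W_n\cap(X\times X)=(\psi^nf)^{-1}(SN^2S),
\]
which is a compact subset of $\Rr$. Conversely, if $K\subset\Rr$ is compact, then $\sigma^{Mn}f(K)\subset N$ for large $n$. By \eqref{eq-shadow} we get $\psi^nf(K)\subset SN^3S$, and by \eqref{eq-M} we get $\psi^{n+1}f(K)\subset SNS$. So $K\subset W_{n+1}$, and the relation of the hierarchy is $\Rr$.

\smallskip
\noindent\emph{Expansivity.}
Partition $NS$ into finitely many compact open bisections, and choose three constants in turn.
\begin{itemize}
\item Take $\delta_0$, smaller than an expansivity constant of $\sigma$, such that two pairs of $NS$ which are $\delta_0$-close in both coordinates lie in the same bisection.
\item Take $\delta$ such that $\delta$-close points have $\delta_0$-close images under $\sigma^i$, for $0\le i\le M$.
\item Take $\eps\le\delta$ such that, within each bisection, $\eps$-close second coordinates force $\delta$-close first coordinates.
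\end{itemize}
Suppose that $\psi^ny$ and $\psi^ny'$ are $\eps$-close for all $n\ge0$. If $\sigma^{Mn}y$ and $\sigma^{Mn}y'$ are $\delta$-close, their images under $\sigma^M$ are $\delta_0$-close. By \eqref{eq-shadow} for $n+1$, these images are in fact $\delta$-close. By induction, the $\sigma$-orbits of $y$ and $y'$ stay $\delta_0$-close, so $y=y'$. Thus $\psi$ is positively expansive.

Distinct points of a cell are uniformly separated, since $SN^2S\setminus\Delta$ is compact. So if the $\pi$-orbits of two cells stay close enough, the matching between their nearby points commutes with $\psi$. Matched points then have close $\psi$-orbits, and the two cells coincide. Hence $\pi$ is positively expansive, and Proposition~\ref{prop-statcoding} gives the diagram.

\smallskip
\noindent\emph{The dimension.}
By the first part of Lemma~\ref{lem-mult}, \eqref{eq-S} can be achieved with $d+1=\max_y|Ny|$. So $\Rr$ has a stationary multi-diagram, and $\dad(\Rr)<\infty$ by Theorem~\ref{thm-A}. A continuous section of $f$ identifies $\Qq$ with the restriction of $\Rr$ to a clopen set, so $\dad(\Qq)\le\dad(\Rr)$. By the second part of Lemma~\ref{lem-mult}, \eqref{eq-S} can therefore be achieved with $d=\dad(\Rr)$.
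\end{proof}

\subsection{Tilings and group actions}

A \emph{self-affine substitution} has an expanding linear map $A$. It replaces each tile $t$ by a patch $\omega(t)$ with support $At$, and satisfies $\omega(t+a)=\omega(t)+Aa$. We use Solomyak's unique composition theorem \cite{Sol98}: if $\omega$ is primitive and its tiling space $\Omega$ is aperiodic with FLC, then $\omega:\Omega\to\Omega$ is a homeomorphism, and the supertile containing a given tile is determined by a patch of bounded radius around that tile.

\begin{theo}\label{thm-C}
Let $\Omega$ be an aperiodic tiling space of $\RM^d$ with FLC.
\begin{enumerate}[(i)]
\item There is a multi-diagram $\Bb$ of dimension $d$ with $\Rr_\Bb\cong\Rr_\Xi$, in which the vertices of $\Bb^j$ at depth $n\ge1$ are decorated $j$-cells of the complex $\sC_n$ of Theorem~\ref{thm-super}.
\item No multi-diagram of smaller dimension has a relation isomorphic to $\Rr_\Xi$.
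\item If $\Omega$ is the space of a primitive self-affine substitution, then $\Rr_\Xi$ has a stationary multi-diagram of dimension $d$.
\end{enumerate}
\end{theo}

\begin{proof}
(i) For $n\ge1$, let $P_n$ be the set of pairs $(T,c)$ modulo translation, where $c$ is a cell of $\sC_n(T)$. Order it by inclusion of cells in a common tiling. This is well defined, since $\Omega$ is aperiodic. Two pairs are close if, after translation, they have the same cell and the tilings agree on a large ball around it. As $\sC_n$ is locally derived, $P_n$ is a finite disjoint union of copies of clopen subsets of $\Xi$, and (H1) holds.

Let $\pi$ send a cell to its carrier in $\sC_{n+1}$. Let $P_0=\Xi$, with the trivial order and dimension $d$, and send $T$ to the tile of $\sC_1(T)$ of least colour containing the origin. Conditions (H2) and (H4) follow from Theorem~\ref{thm-super}. The tiles of $\sC_{n+1}$ which meet a cell $c$ of $\sC_n$ have a common point, so their intersection is a cell $F$. The carrier of any face of $c$ is an intersection of some of these tiles, so it contains $F$. This proves (H3).

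The image of $T\in\Xi$ in $P_n$ is a tile containing the origin. Hence $W_n\cap(\Xi\times\Xi)$ consists of pairs $(T,T+a)$ with $|a|\le2\mesh\sC_n$, and it contains all pairs with $|a|\le n-1$. The relation of the hierarchy is therefore $\Rr_\Xi$, with its topology. Apply Proposition~\ref{prop-coding}, with types fine enough to determine the cell up to translation, and then Lemma~\ref{lem-typing}.

(ii) If $\dad(\Rr_\Xi)\le e$, then for every $r$ the punctures of a tiling can be coloured with $e+1$ colours, so that the monochromatic $r$-connected components are uniformly bounded. The punctures form a Delone set, so $\RM^d$ has asymptotic dimension at most $e$. This dimension is $d$, by Lebesgue's covering theorem (see \cite{Roe03}). Thus $e\ge d$, and Theorem~\ref{thm-A} gives (ii). Together with (i), this shows that $\dad(\Rr_\Xi)=d$.

(iii) For $T\in\Xi$, let $\sigma T\in\Xi$ be the translate of $\omega^{-1}(T)$ whose tile at the origin is the parent of the tile of $T$ at the origin. Then $T=\omega(\sigma T)-v(T)$, where $v$ is locally constant. The map $\sigma$ is a surjective local homeomorphism, whose local inverses are the maps $T'\mapsto\omega(T')-v$. If $T'=T+a\in\Xi$, then
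\[
\sigma T'=\sigma T+A^{-1}\bigl(a+v(T')-v(T)\bigr).
\]
This gives (S1). It also gives (S2), since $v$ is bounded and $A^{-1}$ contracts a suitable norm.

Suppose that, for all $n$, the tilings $\sigma^nT$ and $\sigma^nT'$ have the same value of $v$ and agree on the $1$-neighbourhood of their tile at the origin. Then $T$ and $T'$ agree on $A^nB(0,1)$ for all $n$, so $T=T'$. Hence $\sigma$ is positively expansive, $\Rr_\Xi$ is self-similar, and Theorem~\ref{thm-B} applies.
\end{proof}

The diagrams in (i) and (iii) are in general different. The vertices of the second one are types of cells of a nerve, so it makes no use of the boundaries of the tiles.

We end with group actions. By \cite[Theorem~1.3]{CJMST23}, if $G$ is polycyclic or is the lamplighter group $\ZM_2\wr\ZM$, then every free continuous action of $G$ on $X$ has dynamic asymptotic dimension at most $\asdim G<\infty$. For any free action of a countable group, restricting covers to one orbit shows that $\asdim G$ is a lower bound. Theorem~\ref{thm-A} therefore gives the following.

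\begin{coro}\label{cor-groups}
Let a countable group $G$ act freely and continuously on a non-empty, compact, metrizable, totally disconnected space. If $G$ is polycyclic or is the lamplighter group, the orbit relation has a multi-diagram, and the least possible dimension is $\asdim G$. For $G=\ZM^d$ this dimension is $d$. If $\asdim G=\infty$, the orbit relation has no multi-diagram.
\end{coro}

\end{document}
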